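\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}

\title{\Large A Little Noise Improves the Davie--Reeds Bound on the Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jones and Malavolta showed that the real Grothendieck constant $K_G$ exceeds the lower bound $K_{DR}\approx 1.6769$ of Davie and Reeds by at least $10^{-12}$. The known proofs of this fact rely either on a stability theorem for the Davie--Reeds optimizers or on computer verification. We give a short proof of the stronger bound $K_G\ge K_{DR}+10^{-4}$ that needs neither.

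We replace half of the identity term in the Davie--Reeds operator by Gaussian noise of size $\sigma$. The value of the standard vector solution rises by a constant times $\sigma^2$, while an elementary inequality for four signs shows that the classical value rises by at most $e^{-\Omega(1/\sigma^2)}$.
\end{abstract}

\section{Introduction}

The real \emph{Grothendieck constant} $K_G$ is the least number such that every real square matrix $M$ and all unit vectors $u_i,v_j$ in a Euclidean space satisfy
\begin{equation}\label{eq:kg}
    \sum_{i,j} M_{ij}\ip{u_i,v_j}\;\le\; K_G\max_{a_i,b_j\in\{\pm1\}}\sum_{i,j} M_{ij}a_ib_j\,.
\end{equation}

Grothendieck proved that $K_G$ is finite \cite{Gro53}. It measures both the integrality gap of a basic semidefinite relaxation and the largest advantage that entanglement can give in a two-player XOR game; see \cite{Pis12} for a survey. For four decades the record lower bound was $K_G\ge K_{DR}=1.6769\ldots$, due to Davie \cite{Dav84} and Reeds \cite{Ree91}. In 2026, Heilman \cite{Hei26} raised it by $10^{-26}$, and Jones and Malavolta \cite{JM26} raised it by $10^{-12}$. Both papers add a cubic Hermite term to the Davie--Reeds operator. They classify the optimizers of the original operator, estimate their degree-3 Hermite coefficients, and then prove a stability theorem to extend the estimate to near-optimizers.

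We show that with a different perturbation all three steps can be dropped. One pointwise inequality (Lemma~\ref{lem:signs}) takes their place, and the resulting bound is stronger.

\begin{theorem}\label{thm:main}
    $K_G\ge K_{DR}+10^{-4}$.
\end{theorem}

The proof is self-contained. It includes the Davie--Reeds calculation and the passage from operators to matrices, and its arithmetic can be done by hand.

\paragraph{Related work.}
Much larger lower bounds are now known through computer-assisted proofs. Saha et al.\ \cite{SLX26} obtain $K_G\ge 6\pi/11\approx1.7136$ using interval arithmetic, and Heilman, Jones and Malavolta \cite{HJM26} obtain $K_G\ge1.773$ from thousands of numerical inequalities. Theorem~\ref{thm:main} does not compete with these numerically; what is new here is its proof.

The plan of perturbing the Davie--Reeds operator comes from \cite{Hei26,JM26}. The reduction to a one-variable problem is adapted from the argument of Davie and Reeds, as presented in those two papers. Mixtures of the identity with a Gaussian noise operator have been used before in integrality gaps for Max-Cut \cite{KO09,OW08}.

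\subsection{Why does noise widen the gap?}

The Davie--Reeds operator is $\bm{\Pi}_1-\lambda\bI$, where $\bm{\Pi}_1$ projects a function on Gaussian space to its linear part and $\lambda\approx0.197$. In the language of XOR games, the term $-\lambda\bI$ is a test in which Alice and Bob are given the same Gaussian vector $X$ and are rewarded for \emph{disagreeing}. The standard quantum strategy, in which both players use the unit vector $X/|X|$, always fails this test.

Suppose that Bob is sometimes given a noisy copy $Y$ of $X$, with noise of size $\sigma$ in each coordinate. The two unit vectors are now at an angle of about $\sigma$, so the quantum players gain an amount of order $\sigma^2$.

Compare this with a classical strategy that is optimal for the original game: $f(x)=\sign(x_1+C^*)$ and $g(x)=\sign(x_1-C^*)$, where $C^*\approx0.256$. These functions disagree on the strip $|x_1|<C^*$. Small moves into and out of the strip cancel exactly, and one finds
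\[
    \E f(X)g(Y)=\E f(X)g(X)-4\Pr(X_1<-C^*,\ Y_1>C^*)\,.
\]
So these players profit only when the noise jumps across the whole strip, which has probability $e^{-\Omega(1/\sigma^2)}$. Lemma~\ref{lem:signs} will show that no classical strategy beats the original optimum by more than an error of this kind.

\section{Preliminaries}

Let $\gamma$ be the standard Gaussian measure on $\R^n$. We write $\ip{\cdot,\cdot}_\gamma$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\gamma)$, and $\ip{\cdot,\cdot}$ and $|\cdot|$ for those of $\R^n$. Throughout, $Z$ is a standard real Gaussian with density $\phi$ and distribution function $\Phi$, and $t_+=\max(t,0)$. All functions are measurable. The \emph{classical value} of a bounded operator $A$ on $L^2(\gamma)$ is
\[
    \val(A)=\sup_{f,g:\R^n\to\{\pm1\}}\ip{Af,g}_\gamma\,.
\]

We use two operators, both of norm $1$. The first is the orthogonal projection $\bm{\Pi}_1$ onto the span of the coordinate functions $x_1,\dots,x_n$. For $X\sim\gamma$ it satisfies
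\[
    \ip{\bm{\Pi}_1f,g}_\gamma=\ip{\E Xf(X),\,\E Xg(X)}\,.
\]
For the second, let $0<\rho<1$ and put $Y=\rho X+\sqrt{1-\rho^2}\,X'$, where $X'$ is an independent copy of $X$. The \emph{noise operator} is $(\bT_\rho f)(x)=\E[f(Y)\mid X=x]$. Note that $\bT_\rho x_k=\rho x_k$, that $(X,Y)$ and $(Y,X)$ have the same law, and that the coordinates of $X-Y$ are independent centered Gaussians of variance $2(1-\rho)$.

The following standard fact turns an operator into a lower bound on $K_G$, by testing it on the vector solution $x/|x|$.

\begin{proposition}\label{prop:gap}
    Let $s,V>0$. Suppose that for every $n$ there is an operator $A$ on $L^2(\gamma)$ of norm at most $2$ such that $\val(A)\le V$ and $Ax_k=sx_k$ for $k=1,\dots,n$. Then $K_G\ge s/V$.
\end{proposition}
\begin{proof}
    For $F:\R^n\to\R^n$ put $\norm{F}^2=\E|F(X)|^2$ and $Q(F)=\sum_k\ip{AF_k,F_k}_\gamma$. The map $L(x)=x/\sqrt n$ has $\norm L=1$ and $Q(L)=s$. It is close to $x/|x|$, since
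    \[
        \E\left|\frac{X}{|X|}-L(X)\right|^2=\E\left(1-\frac{|X|}{\sqrt n}\right)^2\le\E\left(1-\frac{|X|^2}{n}\right)^2=\frac2n\,.
    \]
    Round $x/|x|$ to a finite $n^{-1/2}$-net $u_1,\dots,u_m$ of the unit sphere. This gives a partition $S_1,\dots,S_m$ of $\R^n$ and a map $F=\sum_iu_i\bm 1_{S_i}$ with $\norm F=1$ and $\norm{F-L}\le3/\sqrt n$. By Cauchy--Schwarz,
    \[
        |Q(F)-s|\le2\norm{F-L}\,(\norm F+\norm L)\le12/\sqrt n\,.
    \]
    The matrix $M_{ij}=\ip{A\bm 1_{S_i},\bm 1_{S_j}}_\gamma$ has $\sum M_{ij}\ip{u_i,u_j}=Q(F)$, and $\sum M_{ij}a_ib_j\le\val(A)$ for all signs $a_i,b_j$. Hence \eqref{eq:kg} gives $s-12/\sqrt n\le K_GV$. Let $n\to\infty$.
\end{proof}

\section{Davie--Reeds game}

We recall the definition of the Davie--Reeds bound. Let $C^*\approx0.25573$ be the root of $4\phi(C)^2=4\Phi(-C)-1$ in $(0,1)$, and set
\[
    \lambda=2C^*\phi(C^*)\approx0.1975\,,\qquad
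    v_{DR}=4\phi(C^*)^2-\lambda\bigl(4\Phi(-C^*)-1\bigr)\approx0.4786\,,\qquad
    K_{DR}=\frac{1-\lambda}{v_{DR}}\,.
\]
Here $1-\lambda$ and $v_{DR}$ are the limiting vector value and the classical value of $\bm{\Pi}_1-\lambda\bI$. About the sizes of these constants we only need
\begin{equation}\label{eq:rough}
    0.19<\lambda<0.2<v_{DR}<0.5\qquad\text{and}\qquad K_{DR}<2\,.
\end{equation}

The number $v_{DR}$ solves a one-variable maximization problem, which goes back to Reeds in the following form (see \cite[Section~2]{Hei26}).

\begin{lemma}[\cite{Dav84,Ree91}]\label{lem:dr}
    For every $\alpha\ge0$,
    \[
        G(\alpha):=\lambda-\alpha^2+2\E(\alpha|Z|-\lambda)_+\le v_{DR}\,.
    \]
\end{lemma}
\begin{proof}
    For $\alpha>0$ and $C=\lambda/\alpha$ we have
    \[
        G(\alpha)=\lambda-\alpha^2+4\alpha\phi(C)-4\lambda\Phi(-C)\,,\qquad
        G'(\alpha)=4\phi(C)-2\alpha=\frac2C\bigl(2C\phi(C)-\lambda\bigr)\,.
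    \]
    The function $2C\phi(C)$ increases on $[0,1]$ and then decreases to $0$, so it exceeds $\lambda$ exactly on an interval $(C^*,C')$. Thus $G$ increases on $(\lambda/C',\lambda/C^*)$ and decreases on either side of this interval. Its maximum is therefore at $\alpha=0$ or at $\alpha=\lambda/C^*=2\phi(C^*)$. The values there are $\lambda$ and $v_{DR}$, and the second is larger by \eqref{eq:rough}.
\end{proof}

\section{Adding noise to the Davie--Reeds game}

For $0<\sigma<1$ put $\rho=1-\sigma^2/2$, so that each coordinate of $X-Y$ has variance $\sigma^2$. The \emph{noisy Davie--Reeds game} is
\[
    A_\sigma=\bm{\Pi}_1-\frac\lambda2\,(\bI+\bT_\rho)\,.
\]
Its classical value exceeds $v_{DR}$ by at most a Gaussian tail.

\begin{theorem}[Classical value with noise]\label{thm:noisy}
    In every dimension, $\val(A_\sigma)\le v_{DR}+\E(\sigma|Z|-\lambda)_+$.
\end{theorem}

The proof consists of averaging the following inequality, which is verified in Section~\ref{sec:pointwise}.

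\begin{lemma}\label{lem:signs}
    For all $x,y\in\R$ and $a,b,a',b'\in\{\pm1\}$,
    \[
        \frac{a+b}2\,x+\frac{a'+b'}2\,y-\lambda\,\frac{a+a'}2\cdot\frac{b+b'}2
        \;\le\;\lambda+(|x|-\lambda)_++(|y|-\lambda)_++(|x-y|-\lambda)_+\,.
    \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noisy} from Lemma~\ref{lem:signs}]
    Given $f,g:\R^n\to\{\pm1\}$, define
    \[
        p=\E Xf(X)\,,\qquad q=\E Xg(X)\,,\qquad
        R=\E\left[\frac{f(X)+f(Y)}2\cdot\frac{g(X)+g(Y)}2\right].
    \]
    Let $w=(p+q)/2$ and $\alpha=|w|$. Then $\alpha=\norm{\bm{\Pi}_1\frac{f+g}2}\le1$. Since $(X,Y)$ and $(Y,X)$ have the same law, $R=\frac12\ip{(\bI+\bT_\rho)f,g}_\gamma$. Also $\ip{p,q}=\alpha^2-|p-q|^2/4$, so
    \begin{equation}\label{eq:value}
        \ip{A_\sigma f,g}_\gamma=\ip{p,q}-\lambda R\le\alpha^2-\lambda R\,.
    \end{equation}

    Apply Lemma~\ref{lem:signs} with
    \[
        x=\ip{w,X}\,,\qquad y=\ip{w,Y}\,,\qquad (a,b,a',b')=\bigl(f(X),g(X),f(Y),g(Y)\bigr)\,,
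    \]
    and take expectations. Each of the first two terms on the left has mean $\ip{w,w}=\alpha^2$. On the right, $x$ and $y$ are distributed as $\alpha Z$, and $x-y$ is distributed as $\alpha\sigma Z$. Hence
    \[
        2\alpha^2-\lambda R\le\lambda+2\E(\alpha|Z|-\lambda)_++\E(\alpha\sigma|Z|-\lambda)_+\,.
    \]
    Subtracting $\alpha^2$ and using \eqref{eq:value}, then Lemma~\ref{lem:dr} and $\alpha\le1$, we conclude that
    \[
        \ip{A_\sigma f,g}_\gamma\le G(\alpha)+\E(\alpha\sigma|Z|-\lambda)_+\le v_{DR}+\E(\sigma|Z|-\lambda)_+\,.\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The operator $A_\sigma$ has norm at most $1+\lambda<2$, and it multiplies each coordinate function by $1-\lambda(1+\rho)/2=1-\lambda+\lambda\sigma^2/4$. Proposition~\ref{prop:gap} and Theorem~\ref{thm:noisy} therefore give
    \[
        K_G\ge\frac{1-\lambda+\lambda\sigma^2/4}{v_{DR}+\E(\sigma|Z|-\lambda)_+}\,.
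    \]
    Take $\sigma=\lambda/4$. By \eqref{eq:rough} and $e^8>2000$,
    \[
        \frac{\lambda\sigma^2}4>\frac{0.19^3}{64}>10^{-4}\,,\qquad
        \E(\sigma|Z|-\lambda)_+\le\sigma\E\bigl[|Z|\bm 1_{|Z|>4}\bigr]=\frac\lambda2\,\phi(4)<0.04\,e^{-8}<2\cdot10^{-5}\,.
    \]
    Since $1-\lambda=K_{DR}\,v_{DR}$, with $K_{DR}<2$ and $v_{DR}<0.5$,
    \[
        K_G\ge\frac{K_{DR}\,v_{DR}+10^{-4}}{v_{DR}+2\cdot10^{-5}}
        =K_{DR}+\frac{10^{-4}-2\cdot10^{-5}K_{DR}}{v_{DR}+2\cdot10^{-5}}
        \ge K_{DR}+\frac{6\cdot10^{-5}}{0.6}=K_{DR}+10^{-4}\,.\qedhere
    \]
\end{proof}

\subsection{Pointwise analysis}\label{sec:pointwise}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
    There are five cases, and in each we bound the left side.
    \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|c|l}
        \text{signs} & \frac{a+a'}2\cdot\frac{b+b'}2 & \text{the left side is at most}\\ \hline
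        a\ne b,\ \ a'\ne b' & 0\text{ or }{-1} & \lambda\\
        a=b,\ \ a'\ne b' & 0 & |x|=\lambda+(|x|-\lambda)\\
        a\ne b,\ \ a'=b' & 0 & |y|=\lambda+(|y|-\lambda)\\
        a=b=a'=b' & 1 & |x|+|y|-\lambda=\lambda+(|x|-\lambda)+(|y|-\lambda)\\
        a=b=-a'=-b' & 0 & |x-y|=\lambda+(|x-y|-\lambda)
    \end{array}
    \]
    Every entry of the last column is at most $\lambda+(|x|-\lambda)_++(|y|-\lambda)_++(|x-y|-\lambda)_+$.
\end{proof}

\end{document}
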